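\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[utf8]{inputenc}

\DeclareMathOperator{\Rk}{Rk}
\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\dd}{d}
\DeclareMathOperator{\wt}{wt}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Optimal Column Distances of\\ Locally Repairable Convolutional Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The column distances of a locally repairable convolutional code (LRCC) measure how many erasures it can repair in a sliding window. Mart\'inez-Pe\~nas and Napp gave a Singleton-type bound for them under three hypotheses, and attained it for an initial range of windows. In this work, the bound is proved for all LRCCs and refined to an exact answer. For any linear constraints imposed on each block, and any rate and degree, the largest possible free distance and all the largest possible column distances are determined, and one explicit code over an extension field attains them simultaneously. For locality $r$ and local distance $\partial$, this gives a closed formula whenever $r+\partial-1$ divides the length $n$. For all other lengths, the optimum is found up to an additive term that depends neither on the window nor on the degree, and its growth rate is found exactly. Two questions of Mart\'inez-Pe\~nas and Napp are also settled. An arithmetic criterion is given for when optimality in one window forces optimality in a shorter one, and their conjecture that optimal LRCCs need not be partial $j$-MDS is proved.
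\end{abstract}

\section{Introduction}

A block code with $(r,\partial)$-locality \cite{gopalan,kamath} protects every symbol by a local code of length at most $r+\partial-1$ and distance at least $\partial$. A few failed nodes in a storage system can then be rebuilt from a few others. Convolutional codes offer a second way of limiting the cost of repair: a non-catastrophic code with $j$th column distance $\dd_j^c$ recovers $\dd_j^c-1$ erasures in every window of $j+1$ consecutive blocks \cite{tomas}. Mart\'inez-Pe\~nas and Napp \cite{MN} combined both features in \textit{locally repairable convolutional codes} (LRCCs).

For an LRCC of rate $k/n$, they proved in \cite[Th.~2]{MN} that
\begin{equation}\label{eq:B}
\dd_j^c\le B_j:=(n-k)(j+1)-\left(\left\lceil\frac{k(j+1)}{r}\right\rceil-1\right)(\partial-1)+1 .
\end{equation}
For $j\ge1$ their theorem has three hypotheses: $r$ divides $k$; the local groups are disjoint and of size $r+\partial-1$; and some $k/r$ local groups contain an information set for the first block. For $n=g(r+\partial-1)$ and degrees $\delta$ divisible by $gr-k$, they reached $B_j$ for $j\le L=\lfloor\delta/k\rfloor+\lfloor\delta/(gr-k)\rfloor$, using the codes of \cite{mahmood}. They asked whether equality in \eqref{eq:B} passes from $j$ to all $h<j$ \cite[Remark~1]{MN}, as it does without locality \cite{GRS}. They also conjectured that equality does not imply the partial $j$-MDS property \cite[Remark~2]{MN}. Later, Chen and Barg \cite{chenbarg} gave an upper bound that also covers local groups spread over time, together with codes over small fields that do not attain it.

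The proof of \eqref{eq:B} in \cite{MN} builds a light codeword one block at a time. The next example shows that, in general, a code may be optimal in a long window without being optimal in a short one.

\begin{example}
Consider the $(4,2)$ convolutional code over $\F_3$ with parity-check matrix
$$H(D)=\begin{bmatrix}1&1&1&1\\ D&2D&1&2\end{bmatrix}.$$
The first row gives $(3,2)$-locality, so $B_0=3$, $B_1=4$, and every nonzero block has weight at least $2$. Some codeword starts with $(1,2,0,0)$, hence $\dd_0^c=2<B_0$. If a codeword has $v_0\ne0$ and $v_1=0$, then $v_0=\pm(1,1,2,2)$. Hence $\dd_1^c=4=B_1$.
\end{example}

We obtain four results.
\begin{enumerate}
\item The bound \eqref{eq:B} holds with none of the three hypotheses (Corollary~\ref{cor:bound}). More generally, given any block code $\cL$ that must contain every block, we find the exact optimum of the free distance and of every column distance, for every degree (Theorems~\ref{th:upper} and~\ref{th:attain}). This covers unequal, overlapping and nested local groups. When $r+\partial-1$ divides $n$, it gives the optimum over all LRCCs in closed form, also for $j>L$ (Corollary~\ref{cor:exact}).
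\item For all $n,k,r,\partial,\delta$ and $j$, we find the optimum over all LRCCs within an additive term $n$, and we find its growth rate in $j$ exactly (Theorem~\ref{th:all}). One of two explicit local structures always achieves this rate.
\item Equality in \eqref{eq:B} passes from $j$ to $h<j$ if $(k(h+1)-1)\bmod r\le(k(j+1)-1)\bmod r$. In particular, the question in \cite{MN} has a positive answer when $r\mid k$. For $n=g(r+\partial-1)$ and $k<gr$, the condition is also necessary, except when $(g,r,k,h)=(1,2,1,1)$ (Theorem~\ref{th:criterion}).
\item The conjecture in \cite{MN} is true for every $j$ (Theorem~\ref{th:conj}).
\end{enumerate}
Our codes use large fields, whose size we do not optimize. We also do not remove the additive term in Item~2. Already for $j=0$ and $\partial=2$, that would require the largest distance of a block code with locality for all parameters, which is tied to an open problem in extremal graph theory \cite{khabbazian}.

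Several of our tools come from earlier work. Periodic erasure patterns are a standard way of bounding the rate of streaming codes, see \cite{badr}. Our construction combines first-order representations \cite{RSY}, Moore matrices as used for locality in \cite{rawat}, and the idea of making one term of a determinant dominate \cite{almeida}. Its analysis tracks the information debt of Martinian \cite{martinian}. Explicit codes without locality that are optimal for information debt were given in \cite{idos}. For $\cL=\F^n$, Theorems~\ref{th:upper} and~\ref{th:attain} reduce to the bounds in \cite{RS,GRS} and the existence theorem in \cite{hutchinson}. Block codes with small overlaps between local groups, like those in Section~\ref{sec:lengths}, were studied in \cite{wangzhang,westerback}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:upper} contains the upper bounds, and Section~\ref{sec:const} the codes that attain them. In Section~\ref{sec:lengths} we optimize the local structure for arbitrary lengths. Section~\ref{sec:windows} answers the two questions from \cite{MN}. Section~\ref{sec:further} treats unequal localities and local groups that span several blocks. One probabilistic lemma is proved in the appendix.

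\section{Preliminaries}\label{sec:prelim}

In this section, we recall what we need about convolutional codes and locality. We write $\F$ for a finite field, $[n]=\{1,\ldots,n\}$ and $x^+=\max\{x,0\}$. Throughout, $k,r\ge1$, $\partial\ge2$, and we abbreviate $a=\partial-1$.

\subsection{Convolutional Codes and Their Distances}

An $(n,k)$ \textit{convolutional code} is a submodule $\cC\subseteq\F[D]^n$ of rank $k$. The coefficients $v_t\in\F^n$ of a codeword $v(D)=\sum_tv_tD^t$ are its \textit{blocks}. As is usual for column distances, we always assume that a generator matrix $G(D)=\sum_tG_tD^t$ has $G_0$ of rank $k$. Then every nonzero codeword is a power of $D$ times a codeword with $v_0\ne0$.

Let $e_1,\ldots,e_k$ be the row degrees of a generator matrix for which their sum is smallest. The \textit{degree} of $\cC$ is $\delta=\sum_ie_i$ and its \textit{memory} is $\mu=\max_ie_i$. By the predictable degree property \cite{forney},
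\begin{equation}\label{eq:dim}
\dim_\F\{v(D)\in\cC\mid\deg v(D)<m\}=\sum_{i=1}^k(m-e_i)^+\ge km-\delta,
\end{equation}
with equality for $m\ge\mu$.

Let $\cT_m\subseteq\F^{nm}$ consist of the first $m$ blocks of all codewords. It has dimension $km$. A vector whose first $t$ blocks are zero lies in $\cT_{t+m}$ if and only if its last $m$ blocks form a vector of $\cT_m$.

\begin{definition}
Put $\cC_j^c=\{v\in\cT_{j+1}\mid v_0\ne0\}$. The \textit{$j$th column distance} $\dd_j^c(\cC)$ is the least Hamming weight in $\cC_j^c$. The \textit{free distance} $\dd(\cC)$ is the least weight of a nonzero codeword.
\end{definition}

We have $\dd_0^c\le\dd_1^c\le\cdots\le\dd$. A code is \textit{non-catastrophic} if it equals $V\cap\F[D]^n$ for some $\F(D)$-subspace $V$. Such a code automatically has $G_0$ of rank $k$. If $V$ is the span of any code $\cC$ and $\overline G$ generates $V\cap\F[D]^n$, then $G=U\overline G$ for a polynomial matrix $U$ with $U(0)$ invertible. So replacing $\cC$ by this non-catastrophic code changes none of the spaces $\cT_m$.

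\subsection{Locality and Patterns}

For a linear block code $\cL\subseteq\F^n$, we denote by $\cL_Z$ its restriction to $Z\subseteq[n]$, and by $\cL[D]$ the set of polynomial vectors with all blocks in $\cL$. The zero code has infinite distance.

\begin{definition}[\textbf{\cite{kamath,MN}}]
The code $\cL$ has \textit{$(r,\partial)$-locality} if $[n]$ is covered by \textit{local groups} $\Gamma$ with $|\Gamma|\le r+a$ and $\dd(\cL_\Gamma)\ge\partial$. An $(n,k)$ convolutional code is an \textit{$(n,k,r,\partial)$ LRCC} if it lies in $\cL[D]$ for some such $\cL$.
\end{definition}

If $n=g(r+a)$, we call the Cartesian product of $g$ copies of an $(r+a,r)$ Reed--Solomon code the \textit{standard code}.

Now let $\cL$ be any linear code and $N=\dim\cL$. The \textit{rank} of $Z\subseteq[n]$ is $\rho(Z)=\dim\cL_Z$. A \textit{pattern} of length $m$ is a sequence $Z=(Z_0,\ldots,Z_{m-1})$ of subsets of $[n]$, viewed as a set of coordinates of $\cL^m$. It has size $|Z|=\sum_t|Z_t|$ and rank $\rho(Z)=\sum_t\rho(Z_t)$. Vanishing on $Z$ imposes exactly $\rho(Z)$ independent linear conditions on $\cL^m$. The \textit{zero pattern} of a vector is the set of all its zero coordinates.

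\begin{definition}
For integers $m\ge1$ and $0\le\kappa\le Nm$, let
$$w(m,\kappa)=nm-\max\{|Z|\mid Z\text{ is a pattern of length }m\text{ with }\rho(Z)\le\kappa\}.$$
A pattern attaining the maximum is called \textit{$(m,\kappa)$-maximal}.
\end{definition}

This is the $(Nm-\kappa)$th generalized Hamming weight \cite{wei} of $\cL^m$, and it does not change when the field is extended. Adding a coordinate raises the rank by at most one. Hence $(m,\kappa)$-maximal patterns have rank exactly $\kappa$, the function $w$ is strictly decreasing in $\kappa$, and $w(m,\kappa)\ge Nm-\kappa$. Concatenating patterns gives
\begin{equation}\label{eq:subadd}
w(m+m',\kappa+\kappa')\le w(m,\kappa)+w(m',\kappa').
\end{equation}
The next lemma is the usual argument for block codes with locality \cite{gopalan,kamath}. It is valid over any field.

\begin{lemma}\label{lem:greedy}
Let $\cL$ have $(r,\partial)$-locality.
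\begin{enumerate}
\item If $U\subseteq[n]$ and a local group $\Gamma$ satisfy $\rho(U\cup\Gamma)>\rho(U)$, then $\rho(U\cup\Gamma)-\rho(U)\le|\Gamma\setminus U|-a$.
\item We have $w(m,\kappa)\le nm-\kappa-a\lfloor\kappa/r\rfloor$, with equality for the standard code.
\end{enumerate}
\end{lemma}
\begin{proof}
The words vanishing on $U$, restricted to $\Gamma\setminus U$, form a code of dimension $\rho(U\cup\Gamma)-\rho(U)$ and distance at least $\partial$. Item~1 is the Singleton bound for this code.

The code $\cL^m$ also has $(r,\partial)$-locality. Start from the empty pattern $Z$ and, $\lfloor\kappa/r\rfloor$ times, add a local group that raises the rank. Each step raises $\rho(Z)$ by at most $r$ and $|Z|-\rho(Z)$ by at least $a$. Then add single coordinates until the rank is $\kappa$. The resulting pattern has size at least $\kappa+a\lfloor\kappa/r\rfloor$. For the standard code, a local group contributes at most $a$ to $|Z|-\rho(Z)$, and it contributes nothing unless it contributes $r$ to the rank. This gives equality.
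\end{proof}

\section{Upper Bounds on Column and Free Distances}\label{sec:upper}

In this section, we bound the distances of all codes in $\cL[D]$. Given $k\le N$ and $\delta\ge0$, define
$$W_j=w(j+1,k(j+1)-1),\qquad W_\infty=\min_{m>\delta/k}w(m,km-\delta-1).$$
One cannot always find a codeword that starts at time $0$ and vanishes on a prescribed pattern of rank less than $k(j+1)$. It becomes possible once cyclic shifts of the pattern are allowed, and these do not change its size.

\begin{lemma}\label{lem:periodic}
Let $\cC\subseteq\cL[D]$ be an $(n,k)$ code, and let $Z$ be a pattern of length $j+1$ with $\rho(Z)<k(j+1)$. Then some word of $\cC_j^c$ vanishes on a cyclic shift $(Z_t,\ldots,Z_j,Z_0,\ldots,Z_{t-1})$ of $Z$.
\end{lemma}
\begin{proof}
Let $\delta$ be the degree of $\cC$. Repeating $Z$ exactly $\delta+1$ times gives a pattern of length $m=(j+1)(\delta+1)$ and rank at most $km-\delta-1$. By \eqref{eq:dim}, a nonzero codeword of degree less than $m$ vanishes on it. Its later blocks are zero, so it vanishes on the infinite periodic repetition of $Z$. Divide it by the largest possible power of $D$ and keep the first $j+1$ blocks.
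\end{proof}

\begin{theorem}\label{th:upper}
Every $(n,k)$ convolutional code $\cC\subseteq\cL[D]$ of degree at most $\delta$ satisfies
$$\dd(\cC)\le W_\infty\qquad\text{and}\qquad\dd_j^c(\cC)\le\min\{W_j,W_\infty\}\quad\text{for all }j\ge0.$$
\end{theorem}
\begin{proof}
For $m>\delta/k$, \eqref{eq:dim} gives a nonzero codeword of degree less than $m$ that vanishes on an $(m,km-\delta-1)$-maximal pattern. Hence $\dd_j^c\le\dd\le W_\infty$. Lemma~\ref{lem:periodic}, applied to a $(j+1,k(j+1)-1)$-maximal pattern, gives $\dd_j^c\le W_j$.
\end{proof}

Combining this with Lemma~\ref{lem:greedy}, and taking $m=\lfloor\delta/k\rfloor+1$ in $W_\infty$, we obtain the following.

\begin{corollary}\label{cor:bound}
Every $(n,k,r,\partial)$ LRCC satisfies $\dd_j^c\le B_j$ for all $j\ge0$. If it has degree $\delta$ and $\nu=\lfloor\delta/k\rfloor$, then also
$$\dd\le B_\infty:=(n-k)(\nu+1)+\delta-\left(\left\lceil\frac{k(\nu+1)-\delta}{r}\right\rceil-1\right)(\partial-1)+1.$$
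\end{corollary}

\section{Codes Attaining All the Bounds}\label{sec:const}

In this section, we show that Theorem~\ref{th:upper} is exact. We assume $k<N$. If $k=N$, the code $\cL[D]$ itself attains $W_j$ for all $j$, since the zero pattern of a nonzero word of $\cL^{j+1}$ has rank less than $N(j+1)$.

\begin{construction}\label{const}
Let $\cL\subseteq\F_q^n$ have generator matrix $A\in\F_q^{N\times n}$, and let $\delta\ge0$. Put $p=N-k$ and $M=N+2\delta$. Fix $J$ with $W_J\ge W_\infty$, which exists because $W_j>p(j+1)$. Choose:
\begin{enumerate}
\item \textit{Moore matrix}: Let $\beta_1,\ldots,\beta_M$ be a basis of $\F_{q^M}$ over $\F_q$. Let $Q$ be the $M\times(\delta+p)$ matrix with entries $\beta_i^{q^{l-1}}$. Split its rows into matrices $Q_1,Q_2,Q_3$ with $\delta,\delta,N$ rows, respectively.
\item \textit{Scaling matrix}: Let $\F=\F_{q^M}(\varepsilon)$, where $\varepsilon\ne0$ has degree greater than $J\delta^2/4$ over $\F_{q^M}$. Put $\Theta=\diag(\varepsilon,\varepsilon^2,\ldots,\varepsilon^\delta)$.
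\item \textit{Global code}: Let $\cC$ be the set of vectors $x(D)A$, with $x(D)\in\F[D]^N$, such that
\begin{equation}\label{eq:pencil}
y(D)(Q_1+D\Theta Q_2)+x(D)Q_3=0\quad\text{for some }y(D)\in\F(D)^\delta.
\end{equation}
\end{enumerate}
\end{construction}

All blocks of $\cC$ lie in the extension of $\cL$ to $\F$, which has the same local groups as $\cL$. A square Moore matrix on $\F_q$-independent elements is invertible. Thus $RQ$ is invertible for every $R\in\F_q^{(\delta+p)\times M}$ of full row rank.

In particular, $Q_1$ has full row rank. Looking at the term of lowest order in \eqref{eq:pencil}, we see that $x(D)$ determines $y(D)$ and that $y(D)$ is a power series. With $y_{-1}=0$, the equation becomes
\begin{equation}\label{eq:state}
y_tQ_1+y_{t-1}\Theta Q_2+x_tQ_3=0\qquad(t\ge0).
\end{equation}

\begin{lemma}\label{lem:params}
The code $\cC$ is non-catastrophic, of rank $k$ and of degree at most $\delta$.
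\end{lemma}
\begin{proof}
The $\delta+p$ equations \eqref{eq:pencil} in $\delta+N$ unknowns are independent over $\F(D)$, since they are so at $D=0$. Their solution space has dimension $k$, and $(y,x)\mapsto xA$ is injective on it. The code $\cC$ consists of the polynomial vectors in the image, which proves the first two claims.

Solutions with $\deg x<m$ and $\deg y<m-1$ are described by $Nm+\delta(m-1)$ unknowns over $\F$ and $(\delta+p)m$ equations. They form a space of dimension at least $km-\delta$. The last claim follows from the equality case of \eqref{eq:dim}.
\end{proof}

\begin{lemma}\label{lem:det}
Let $1\le m\le J+1$. For $0\le t<m$, let $R_t\in\F_q^{f_t\times N}$ have rank $f_t$. Suppose that the numbers $b_t=\sum_{i<t}(f_i-p)$ satisfy $0\le b_t\le\delta$ for $t<m$, and $b_m=0$. If a solution of \eqref{eq:state} has $x_t$ in the $\F$-row space of $R_t$ for all $t<m$, then $x_0=\cdots=x_{m-1}=0$.
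\end{lemma}
\begin{proof}
Write $x_t=z_tR_t$. The equations \eqref{eq:state} for $t<m$ form a homogeneous system in the $y_t$ and $z_t$. It is square because $\sum_tf_t=pm$. Its matrix has one row for each unknown and one block of $\delta+p$ columns for each $t$. Expand the determinant along these column blocks.

In a nonzero term, the rows of $z_t$ are assigned to block $t$, and each row of $y_{t-1}$ is assigned to block $t-1$ or to block $t$. Let $I_t\subseteq[\delta]$ index the rows of $y_{t-1}$ assigned to block $t$, with $I_0=I_m=\varnothing$. Counting the rows in block $t$ gives
$$|I_t|+(\delta-|I_{t+1}|)+f_t=\delta+p,$$
so $|I_t|=b_t$. Conversely, each choice of sets of these sizes gives one term.

The minor from block $t$ is formed by the rows $I_t$ of $\Theta Q_2$, the rows $[\delta]\setminus I_{t+1}$ of $Q_1$, and $R_tQ_3$. By the property of $Q$ above, the whole term is a nonzero element of $\F_{q^M}$ times $\varepsilon$ raised to $\sum_t\sum_{i\in I_t}i$. The smallest exponent occurs exactly once, when $I_t=[b_t]$ for all $t$. The other exponents exceed it by at most $\sum_{t=1}^{m-1}b_t(\delta-b_t)\le J\delta^2/4$.

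Hence, up to a power of $\varepsilon$, the determinant is the value at $\varepsilon$ of a nonzero polynomial over $\F_{q^M}$ of degree at most $J\delta^2/4$. This value is not zero.
\end{proof}

\begin{theorem}\label{th:attain}
For every $\cL$, $k<N$ and $\delta\ge0$, Construction~\ref{const} gives a non-catastrophic $(n,k)$ code of degree $\delta$ with
$$\dd(\cC)=W_\infty\qquad\text{and}\qquad\dd_j^c(\cC)=\min\{W_j,W_\infty\}\quad\text{for all }j\ge0.$$
\end{theorem}
\begin{proof}
First let $j\le J$. Take $v\in\cC_j^c$, with $v_t=x_tA$ and zero pattern $Z$. Put $b_t=kt-\rho(Z_0,\ldots,Z_{t-1})$ for $0\le t\le j+1$. If $b_{j+1}\ge1$, then $\wt(v)\ge W_j$. If $b_m>\delta$ for some $m$, then $m>\delta/k$, and the first $m$ blocks of $v$ have weight at least $w(m,km-\delta-1)\ge W_\infty$.

Suppose that neither case holds, and let $m\ge1$ be the least index with $b_m\le0$. For $t<m$, let the rows of $R_t$ be a basis over $\F_q$ of the left kernel of the columns $Z_t$ of $A$. Then $x_t$ lies in the $\F$-row space of $R_t$, and $R_t$ has $N-\rho(Z_t)=p+b_{t+1}-b_t$ rows. Append $-b_m$ further independent rows over $\F_q$ to $R_{m-1}$, so that it has $p-b_{m-1}\le N$ rows. Lemma~\ref{lem:det} now gives $v_0=0$, a contradiction.

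So $\dd_j^c\ge\min\{W_j,W_\infty\}$ for $j\le J$. For $j\ge J$ it follows that $\dd\ge\dd_j^c\ge\dd_J^c\ge W_\infty$. Lemma~\ref{lem:params} and Theorem~\ref{th:upper} give the reverse inequalities.

Finally, let $m$ attain the minimum that defines $W_\infty$. If the degree were less than $\delta$, Theorem~\ref{th:upper} would give $\dd\le w(m,km-\delta)<W_\infty$, which is false.
\end{proof}

\begin{corollary}\label{cor:exact}
Let $n=g(r+\partial-1)$, $k<gr$ and $\delta\ge0$. Among all $(n,k,r,\partial)$ LRCCs of degree $\delta$, the largest free distance is $B_\infty$ and the largest $j$th column distance is
$$\begin{cases}B_j&\text{if }j\le L,\\ B_\infty<B_j&\text{if }j>L,\end{cases}\qquad\text{where }L=\left\lfloor\frac\delta k\right\rfloor+\left\lfloor\frac{\delta}{gr-k}\right\rfloor.$$
In every characteristic, one non-catastrophic code attains all these values.
\end{corollary}
\begin{proof}
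For the standard code, Lemma~\ref{lem:greedy} gives $w(m,Nm-i)=i+a\lceil i/r\rceil$, which depends only on $i$ and is strictly increasing. Taking $i=p(j+1)+1$ and $i=pm+\delta+1$, we find that $W_j=B_j$ and $W_\infty=B_\infty$, and that $B_j\le B_\infty$ if and only if $j\le L$. Apply Corollary~\ref{cor:bound} and Theorem~\ref{th:attain}.
\end{proof}

\section{LRCCs of Arbitrary Length}\label{sec:lengths}

In this section, we optimize over $\cL$ when only $n$, $r$ and $\partial$ are given. If $r+a$ does not divide $n$, one may either lengthen the local codes, or use one more local group and let the groups overlap. We show that, up to a bounded error, nothing else is better.

Let $\Lambda$ be a list of pairs $(n_l,k_l)$ with $0\le k_l\le n_l$ and $\sum_ln_l=n$. For real $x,\tau\ge0$, define
$$\sigma_\Lambda(x)=n-\max\Big\{\sum_l\xi_ln_l\ \Big|\ 0\le\xi_l\le1,\ \sum_l\xi_lk_l\le x\Big\},\qquad\psi_\Lambda(\tau)=\sum_l(n_l-\tau k_l)^+.$$
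The maximum is found by using the pairs in decreasing order of $n_l/k_l$, so $\sigma_\Lambda$ is continuous and piecewise linear. By linear programming duality,
\begin{equation}\label{eq:dual}
\sigma_\Lambda(x)=\max_{\tau\ge0}\big(n-\tau x-\psi_\Lambda(\tau)\big).
\end{equation}
We call a partition of an integer \textit{balanced} if its parts differ by at most one.

\begin{definition}
Put $g=\lfloor n/(r+a)\rfloor$, $N_1=gr$, $N_2=n-(g+1)a$ and $c=n-(g+1)(r+a-1)$, so that $c\le g$. When $N_i>0$, define the list $\Lambda_i$ as follows.
\begin{enumerate}
\item $\Lambda_1$ consists of the pairs $(n_l,r)$, where $n_1,\ldots,n_g$ is a balanced partition of $n$.
\item If $c\le1$, then $\Lambda_2$ is the single pair $(n,N_2)$. If $c\ge2$, it consists of the pairs $(h_l(r+a-1)+1,\,h_l(r-1)+1)$, where $h_1,\ldots,h_c$ is a balanced partition of $g+1$.
\end{enumerate}
We write $\sigma_i$ and $\psi_i$ for the functions attached to $\Lambda_i$.
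\end{definition}

The second entries of $\Lambda_i$ add up to $N_i$. Each $\sigma_i$ has at most two linear pieces on $[0,N_i]$.

\begin{lemma}\label{lem:models}
If $N_i>0$, then over every sufficiently large finite field there is a code $\cL$ of length $n$ and dimension $N_i$, with $(r,\partial)$-locality, such that $w(m,\kappa)\ge m\sigma_i(\kappa/m)$ for all $m$ and $\kappa$.
\end{lemma}
\begin{proof}
It suffices to find, for each pair $(z,d)$ in $\Lambda_i$, a code of length $z$ and dimension $d$ with $(r,\partial)$-locality such that
\begin{equation}\label{eq:uniform}
\rho(Z)\ge|Z|d/z\qquad\text{for all }Z\subseteq[z].
\end{equation}
Indeed, this gives $|Z|-\tau\rho(Z)\le(z-\tau d)^+$. For the product $\cL$ of these codes, every pattern of length $m$ then has $|Z|\le\tau\rho(Z)+m\psi_i(\tau)$, and the claim follows from \eqref{eq:dual}.

For $\Lambda_1$, take MDS codes. A pair in $\Lambda_2$ has the form $(z,z-ha)$ with $ha<z\le h(r+a-1)+1$. Divide the real interval $[0,z]$ into $h$ intervals $P_1,\ldots,P_h$ of equal length. Let $\omega_{le}$ be the length of $P_l\cap[e-1,e]$, and put $\Gamma_l=\{e\in[z]\mid\omega_{le}>0\}$. Then
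$$a<z/h\le|\Gamma_l|\le z/h+2(h-1)/h<r+a+1.$$
Let $H$ be the $ha\times z$ matrix that has, for each $l$, $a$ rows with independent indeterminates in the columns $\Gamma_l$ and zeros elsewhere. Give the entry of such a row in column $e$ the weight $h\omega_{le}/z$. Every row has total weight $1$, and every column has total weight $ha/z<1$. So at least $|E|ha/z$ rows and columns are needed to cover the nonzero entries in a set $E$ of columns. By K\H{o}nig's theorem, $\Rk(H_E)\ge|E|ha/z$.

Specialize the indeterminates so that all nonzero minors stay nonzero, and use $H$ as a parity-check matrix. The resulting code has dimension $z-ha$, and the sets $\Gamma_l$ are local groups. With $E=[z]\setminus Z$, we get $\rho(Z)=z-ha-|E|+\Rk(H_E)\ge|Z|(1-ha/z)$, which is \eqref{eq:uniform}.
\end{proof}

\begin{lemma}\label{lem:compare}
For every code $\cL\subseteq\F^n$ of dimension $N\ge1$ with $(r,\partial)$-locality, there is $i\in\{1,2\}$ such that $N\le N_i$ and $w(m,\kappa)\le m\sigma_i(\kappa/m)+n$ for all $m$ and $\kappa$.
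\end{lemma}
\begin{proof}
Split $[n]$ into the connected components $X$ of the hypergraph of local groups. Let $\Lambda$ be the list of pairs $(z,d)=(|X|,\rho(X))$. Take an optimal solution $(\xi_X)$ for $\sigma_\Lambda(\kappa/m)$, and form a pattern that contains $X$ in $\lfloor m\xi_X\rfloor$ of its blocks. It has rank at most $\kappa$, which shows that $w(m,\kappa)\le m\sigma_\Lambda(\kappa/m)+n$.

By \eqref{eq:dual}, it remains to find $i$ with $N\le N_i$ and $\psi_\Lambda\ge\psi_i$. Both functions are affine on $[0,1]$ and equal $n$ at $0$, so we only need to consider $\tau\ge1$.

We attach an integer $h$ to each component $X$. If $d=0$, put $h=0$. Otherwise, let $U$ be a local group of positive rank in $X$, and repeat the following. Add to $U$ all coordinates of $X$ that do not raise its rank. If $U\ne X$, add a local group that meets both $U$ and $X\setminus U$. By Lemma~\ref{lem:greedy}, each group used raises $|U|-\rho(U)$ by at least $a$. The first has rank at most $r$, and each later one raises the rank by at most $r-1$. Let $h$ be the number of groups used. In both cases,
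\begin{equation}\label{eq:component}
d\le h(r-1)+1,\qquad d\le hr,\qquad d\le z-ha.
\end{equation}
Let $h^*$ be the sum of the numbers $h$ over all components.

\textbf{Case 1:} $h^*\le g$. Here $N\le\sum d\le N_1$. Let $\phi(x)=(x-\tau r)^+$, and let $\alpha x-\beta$ be the affine function that agrees with $\phi$ at $\lfloor n/g\rfloor$ and $\lfloor n/g\rfloor+1$. By convexity, it is at most $\phi$ at all integers. Moreover $\alpha\le1$, $\beta\ge0$ and $\psi_1(\tau)=\alpha n-\beta g$. We claim that every component satisfies
$$(z-\tau d)^+\ge\alpha z-\beta h.$$
This is clear if $h=0$. Otherwise, take a balanced partition $z_1,\ldots,z_h$ of $z$, so that $\alpha z-\beta h\le\sum_l\phi(z_l)$. If this sum is zero, the claim holds. If not, one of the numbers $z_l-\tau r$ is positive and the others exceed $-1$. Then, by \eqref{eq:component} and $\tau\ge1$,
$$\sum_l\phi(z_l)\le z-\tau rh+h-1\le z-\tau d.$$
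Summing the claim over all components gives $\psi_\Lambda(\tau)\ge\alpha n-\beta h^*\ge\psi_1(\tau)$.

\textbf{Case 2:} $h^*\ge g+1$. Here $N\le\sum d\le N_2$. Hence $\psi_\Lambda(\tau)\ge(n-\tau N_2)^+$, which settles the case $c\le1$.

Let $c\ge2$. Then $\psi_2(\tau)=\sum_l\phi(h_l)$, where now
$$\phi(x)=(\gamma x-(\tau-1))^+,\qquad\gamma=a-(\tau-1)(r-1).$$
We may assume $\gamma>0$, since otherwise $\psi_2(\tau)=0$. Let $\alpha x-\beta$ agree with $\phi$ at $x_0=\lfloor(g+1)/c\rfloor$ and at $x_0+1$. It is at most $\phi$ at all integers, and $\psi_2(\tau)=\alpha(g+1)-\beta c$. We have $0\le\alpha\le\gamma$ and $\beta\ge0$. Evaluating at $x_0$ shows that $\beta\le\tau-1$.

For each component put $e=z-h(r+a-1)$. If $e\le0$, the last inequality in \eqref{eq:component} gives
$$z-\tau d\ge\gamma h-(\tau-1)e\ge\alpha h-\beta e.$$
If $e\ge1$, the first inequality in \eqref{eq:component} gives
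$$(z-\tau d)^+\ge\phi(h)\ge\alpha h-\beta e.$$
The numbers $e$ add up to $n-h^*(r+a-1)\le c$. Hence $\psi_\Lambda(\tau)\ge\alpha(g+1)-\beta c=\psi_2(\tau)$.
\end{proof}

By the two lemmas, an $(n,k,r,\partial)$ LRCC exists over some finite field if and only if the set $I=\{i\mid N_i\ge k\}$ is not empty.

\begin{theorem}\label{th:all}
Assume $I\ne\varnothing$. Let $\dd^*_{j,\delta}$ be the largest $j$th column distance of an $(n,k,r,\partial)$ LRCC of degree at most $\delta$, over all finite fields, and put
$$U_{j,\delta}=\max_{i\in I}\ \min\left\{(j+1)\,\sigma_i\Big(k-\frac1{j+1}\Big),\ \inf_{m>\delta/k}m\,\sigma_i\Big(k-\frac{\delta+1}m\Big)\right\},$$
where $m$ runs over integers. Then $U_{j,\delta}\le\dd^*_{j,\delta}\le U_{j,\delta}+n$ for all $j$ and $\delta$, and
\begin{equation}\label{eq:slope}
\lim_{j\to\infty}\ \max_\delta\ \frac{\dd^*_{j,\delta}}{j+1}=\max_{i\in I}\sigma_i(k).
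\end{equation}
\end{theorem}
\begin{proof}
The upper bound follows from Theorem~\ref{th:upper} and Lemma~\ref{lem:compare}. For the lower bound, apply Theorem~\ref{th:attain} to the code $\cL$ of Lemma~\ref{lem:models}, or take $\cL[D]$ if $N_i=k$.

Since $W_\infty>\delta$, these codes attain $W_j$ once $\delta$ is large. So $\max_\delta\dd^*_{j,\delta}$ is within $n$ of $(j+1)\max_{i\in I}\sigma_i(k-1/(j+1))$, and \eqref{eq:slope} follows by continuity.
\end{proof}

\begin{corollary}
If $r+\partial-1$ does not divide $n$, then there are only finitely many $j$ for which some $(n,k,r,\partial)$ LRCC has $\dd_j^c=B_j$.
\end{corollary}
\begin{proof}
Here $N_1,N_2<nr/(r+a)$. Taking all $\xi_l=k/N_i$ gives, for $i\in I$,
$$\sigma_i(k)\le n-kn/N_i<n-k(r+a)/r=\lim_{j\to\infty}B_j/(j+1).$$
Now use \eqref{eq:slope}.
\end{proof}

\begin{example}
Let $n=21$, $r=2$ and $\partial=3$. Then $\Lambda_1$ consists of $(5,2)$ and four copies of $(4,2)$, and $\Lambda_2$ consists of three copies of $(7,3)$. For $k=2$, the limit \eqref{eq:slope} is $\sigma_2(2)=49/3$, while $\sigma_1(2)=16$. For $k=4$, it is $\sigma_1(4)=12$, while $\sigma_2(4)=35/3$. So both lists are needed. The bound \eqref{eq:B} gives only $17$ and $13$, respectively.
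\end{example}

\section{Optimality in Different Windows}\label{sec:windows}

In this section, we answer the two questions in \cite[Remarks~1 and~2]{MN}.

\subsection{From Long Windows to Short Windows}

Call a pattern of length $m$ \textit{back-loaded} if its last $t$ blocks have rank at least $kt$, for all $1\le t<m$. Every pattern of length $m$ and rank $km-1$ or $km$ has a back-loaded cyclic shift. This is the cycle lemma \cite{DM}: start at the last index $t\in\{0,\ldots,m-1\}$ that maximizes $\rho(Z_0,\ldots,Z_{t-1})-kt$.

\begin{lemma}\label{lem:rigid}
Let $\cC\subseteq\cL[D]$ satisfy $\dd_j^c(\cC)=W_j$, and let $Z$ be back-loaded and $(j+1,k(j+1)-1)$-maximal. Then no nonzero $v'\in\cT_{j+1}$ with $v'_0=0$ vanishes on $Z$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:periodic}, some $v\in\cC_j^c$ vanishes on a shift $Z'=(Z_t,\ldots,Z_j,Z_0,\ldots,Z_{t-1})$. Since $\wt(v)\ge W_j$, the support of $v$ is exactly the complement of $Z'$. If a nonzero $v'\in\cT_{j+1}$ with $v'_0=0$ vanished on $Z'$, then subtracting a suitable multiple of it from $v$ would give a lighter word of $\cC_j^c$. So the conclusion holds for $Z'$.

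Since $\dim\cT_i=ki$ for all $i$, it follows that $Z'$ is back-loaded. If $t\ne0$, then $\rho(Z_0,\ldots,Z_{t-1})\ge kt$. As $Z$ is also back-loaded, $\rho(Z_t,\ldots,Z_j)\ge k(j+1-t)$. These two inequalities contradict $\rho(Z)<k(j+1)$. Hence $Z'=Z$.
\end{proof}

\begin{proposition}\label{prop:mono}
Let $h<j$ and $m=j-h$, and suppose that $W_j=W_h+w(m,km)$. If $\cC\subseteq\cL[D]$ has $\dd_j^c(\cC)=W_j$, then $\dd_h^c(\cC)=W_h$.
\end{proposition}
\begin{proof}
Choose back-loaded patterns $X$ and $Y$ that are $(h+1,k(h+1)-1)$-maximal and $(m,km)$-maximal, respectively. Their concatenation satisfies the hypotheses of Lemma~\ref{lem:rigid}. Hence the restriction map $\cT_m\to(\cL^m)_Y$ is injective. Both spaces have dimension $km$, so it is onto.

Extend a lightest word of $\cC_h^c$ to a word of $\cC_j^c$. By subtracting a word of $\cT_{j+1}$ whose first $h+1$ blocks are zero, we can make its last $m$ blocks vanish on $Y$. Thus $W_j\le\dd_h^c+w(m,km)$, that is, $\dd_h^c\ge W_h$.
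\end{proof}

For the opposite direction, we prescribe the first coefficients of a generator matrix and choose the others at random. The \textit{output} of an \textit{input} $(u_0,u_1,\ldots)$ has blocks $v_t=\sum_{i\le t}u_iG_{t-i}$. If $u_0\ne0$ and the rows of $G_t$ are chosen independently and uniformly in $\cL$, then $v_t$ is uniform in $\cL$ given $G_0,\ldots,G_{t-1}$. For given $G_0,\ldots,G_h$ and a pattern $Z$ of length $h+1$, let $\rho'(Z)$ be the dimension of the restriction to $Z$ of the space of outputs.

\begin{lemma}\label{lem:extend}
Let $\cL\subseteq\F_q^n$, $h\le j$ and $q>2^{n(j+2)}$. Let $G_0,\ldots,G_h$ have rows in $\cL$, with $\Rk(G_0)=k$. There is a non-catastrophic $(n,k)$ code $\cC\subseteq\cL[D]$, whose space $\cT_{h+1}$ is given by these matrices, with the following property. For $h\le i\le j$, the zero pattern $Z$ of every word of $\cC_i^c$ satisfies
\begin{equation}\label{eq:extend}
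\rho'(Z_0,\ldots,Z_h)+\rho(Z_{h+1},\ldots,Z_i)<k(i+1).
\end{equation}
\end{lemma}
\begin{proof}
Choose $G_{h+1},\ldots,G_j$ at random. Fix a pattern $Z$ that violates \eqref{eq:extend}, and put $f=\rho(Z_{h+1},\ldots,Z_i)$. The inputs $(u_0,\ldots,u_i)$ whose output vanishes on $(Z_0,\ldots,Z_h)$ form a fixed space of dimension at most $f$. Each of them with $u_0\ne0$ has output vanishing on $Z$ with probability $q^{-f}$. Counting inputs up to scalars, the probability that this happens for one of them is less than $1/(q-1)$.

There are fewer than $2^{n(j+2)}$ patterns to consider, so some choice avoids all these events. Finally, pass to the non-catastrophic code with the same spaces $\cT_m$. It also lies in $\cL[D]$.
\end{proof}

\begin{theorem}\label{th:criterion}
Let $0\le h<j$, and let $s_i\in\{0,\ldots,r-1\}$ be the remainder of $k(i+1)-1$ modulo $r$.
\begin{enumerate}
\item If $s_h\le s_j$, then every $(n,k,r,\partial)$ LRCC with $\dd_j^c=B_j$ has $\dd_h^c=B_h$. In particular, this holds for all $h<j$ if $r\mid k(j+1)$.
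\item Let $s_h>s_j$, $n=g(r+\partial-1)$ and $k<gr$. If $(g,r,k,h)\ne(1,2,1,1)$, then over every sufficiently large finite field there is a non-catastrophic $(n,k,r,\partial)$ LRCC with $\dd_j^c=B_j$ and $\dd_h^c<B_h$. If $(g,r,k,h)=(1,2,1,1)$, then no LRCC has these two properties.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $m=j-h$ and $B'=nm-km-a\lfloor km/r\rfloor$. Adding $km$ to $k(h+1)-1$ produces a carry modulo $r$ exactly when $s_h>s_j$. Hence
$$B_h+B'=B_j\ \text{ if }s_h\le s_j,\qquad B_h+B'=B_j+a\ \text{ if }s_h>s_j.$$

In Item~1, Theorem~\ref{th:upper}, \eqref{eq:subadd} and Lemma~\ref{lem:greedy} give
$$B_j=\dd_j^c\le W_j\le W_h+w(m,km)\le B_h+B'=B_j.$$
So equality holds throughout, $W_h=B_h$, and Proposition~\ref{prop:mono} applies.

For Item~2, first let $(g,r,k,h)\ne(1,2,1,1)$. Let $\cL$ be the standard code. Take $G_0,\ldots,G_h$ from Lemma~\ref{lem:onebad} in the appendix, so that $\dd_h^c<B_h$, and extend them by Lemma~\ref{lem:extend}. Let $v\in\cC_j^c$ have zero pattern $Z$, and apply Lemma~\ref{lem:onebad} to its first $h+1$ blocks. In case~(i) of that lemma, \eqref{eq:extend} gives $\rho(Z)<k(j+1)$, so $\wt(v)\ge B_j$. In case~(ii), it gives $\rho(Z_{h+1},\ldots,Z_j)\le km$, so
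$$\wt(v)\ge B_h-1+B'=B_j+a-1\ge B_j.$$

Now let $(g,r,k,h)=(1,2,1,1)$ and $\dd_j^c=B_j$. Then $j$ is even, and Item~1 gives $\dd_0^c=B_0=n$ and $\dd_2^c=B_2=2n$. One symbol of the last block can always be cancelled, so $\dd_2^c\le\dd_1^c+n-1$. Hence every word of $\cC_1^c$ has $v_1\ne0$. By locality, $\wt(v_1)\ge\partial=n-1$, and so $\dd_1^c\ge2n-1=B_1$.
\end{proof}

\subsection{Optimal LRCCs That Are Not Partial $j$-MDS}

Let $n=g(r+a)$, with $g$ disjoint local groups. According to \cite{MN}, an LRCC is \textit{partial $j$-MDS} if, for every set $\Delta$ made of $r$ coordinates from each group, its restriction $\cC_\Delta$ is non-catastrophic and has $\dd_j^c(\cC_\Delta)=(gr-k)(j+1)+1$. This equality implies the same equality for all smaller $j$ \cite[Cor.~2.3]{GRS}. So a partial $j$-MDS code is partial $0$-MDS.

\begin{theorem}\label{th:conj}
Let $n=g(r+a)$, $k=\ell r$ with $\ell<g$, and $j\ge0$. Let $\cL$ be the standard code over $\F_q$, where $q>2^{n(j+2)}$.
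\begin{enumerate}
\item Let $\cC_0\subseteq\cL$ be any block code of dimension $k$ and distance $B_0$. Then there is a non-catastrophic LRCC $\cC\subseteq\cL[D]$ with $\cT_1=\cC_0$ and $\dd_i^c(\cC)=B_i$ for all $i\le j$.
\item If $r\ge2$ and $2\le\ell\le g-2$, then $\cC_0$ can be chosen so that $\cC$ is not partial $i$-MDS for any $i\ge0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:extend} with $h=0$ to a generator matrix of $\cC_0$. Let $v\in\cC_i^c$ have zero pattern $Z$, and let $e+1$ be the dimension of the subcode of $\cC_0$ that vanishes on $Z_0$. Restricted to the support of $v_0$, this subcode has $(r,\partial)$-locality and distance at least $B_0$. Lemma~\ref{lem:greedy}, with $m=1$ and $\kappa=e$, gives
$$\wt(v_0)\ge B_0+e+a\lfloor e/r\rfloor.$$
By \eqref{eq:extend}, $\rho(Z_1,\ldots,Z_i)\le ki+e$. So the other blocks contain at most $ki+e+a\ell i+a\lfloor e/r\rfloor$ zeros. Therefore $\wt(v)\ge B_0+(n-k-a\ell)i=B_i$, which proves Item~1.

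For Item~2, choose $c\in\cL$ that vanishes on $\ell-2$ groups and has exactly $2r$ further zeros, at most $r-1$ in each other group. This is possible because there are at least four other groups, $4(r-1)\ge2r$, and any $r-1$ or fewer positions form the zero set of a Reed--Solomon codeword. The word $c$ has $k+(\ell-2)a\le n-B_0$ zeros.

Let $G_0$ have first row $c$ and $k-1$ further random rows in $\cL$. If $u$ is not a multiple of $(1,0,\ldots,0)$, then $uG_0$ is uniform in $\cL$. With probability at least $1-2^n/(q-1)>0$, no such word vanishes on a set of rank at least $k$. In that case $G_0$ generates a code $\cC_0$ of dimension $k$ and distance $B_0$.

Some set $\Delta$ as above contains $k$ zeros of $c$, and $c_\Delta\ne0$. Hence $\dd_0^c(\cC_\Delta)\le gr-k$, and $\cC$ is not partial $0$-MDS.
\end{proof}

\section{Further Considerations}\label{sec:further}

\subsection{Unequal Localities and Local Distances}

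Bounds for local groups with different parameters were left open in \cite[Sec.~6.1]{MN}. For disjoint groups we obtain the exact answer, with no assumption on how the parameters are ordered.

\begin{corollary}
Let $[n]$ be partitioned into groups $\Gamma_i$ of sizes $r_i+\partial_i-1$, and let $k<\sum_ir_i$. Consider the $(n,k)$ convolutional codes, over all finite fields and of all degrees, that have local distance at least $\partial_i$ on each $\Gamma_i$. Their largest $j$th column distance is
$$(n-k)(j+1)+1-\max\Big\{\sum_ix_i(\partial_i-1)\ \Big|\ x_i\in\{0,\ldots,j+1\},\ \sum_ix_ir_i<k(j+1)\Big\}.$$
\end{corollary}
\begin{proof}
Every admissible $\cL$ has $\rho(Z)\le\sum_i\min\{|Z\cap\Gamma_i|,r_i\}$, with equality for a product of MDS codes. So this product maximizes $W_j$. For it, a pattern that has rank $r_i$ on $\Gamma_i$ in exactly $x_i$ blocks satisfies $|Z|-\rho(Z)\le\sum_ix_i(\partial_i-1)$. Whole groups give equality, and single coordinates can then be added until the rank is $k(j+1)-1$. Hence $W_j$ is the stated number. Apply Theorems~\ref{th:upper} and~\ref{th:attain} with $\delta$ large.
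\end{proof}

\subsection{Local Groups Across Several Blocks}

Local groups may also extend over time, as with the row locality of \cite{chenbarg}. The bound \eqref{eq:B} still holds once the window is as long as the groups.

\begin{proposition}
Let $\cC$ be an $(n,k)$ code of memory $\mu$. Suppose that for every $i\in[n]$ there is a set $\Gamma\subseteq\{\mu,\ldots,\mu+j\}\times[n]$ of at most $r+a$ positions, containing a position $(t,i)$, on which $\cC$ restricts to a code of distance at least $\partial$. Then $\dd_j^c(\cC)\le B_j$.
\end{proposition}
\begin{proof}
Let $K=\F(D^{j+1})$. In the basis $1,D,\ldots,D^j$ of $\F(D)$ over $K$, the $\F(D)$-span of $\cC$ is a $K$-linear block code of length $n(j+1)$ and dimension $k(j+1)$. Each of its words is a $K$-multiple of a codeword of $\cC$. The support of the word is that of the codeword, with time reduced modulo $j+1$.

Extend codewords by zeros to negative times. Since $\Gamma$ starts at time $\mu$ or later, the restriction of a codeword to any translate of $\Gamma$ is the restriction of another codeword to $\Gamma$. So it is zero or has weight at least $\partial$. Reduction modulo $j+1$ is injective on each translate. Hence the reduced translates give the block code $(r,\partial)$-locality.

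By Lemma~\ref{lem:greedy}, the block code has a nonzero word of weight at most $B_j$. The corresponding codeword of $\cC$ has weight at most $B_j$ in every $j+1$ consecutive blocks.
\end{proof}

\appendix

\section{A Lemma on Codes That Just Miss the Bound}

In this appendix, we construct the initial coefficients used in Theorem~\ref{th:criterion}. We force one event of probability about $1/q$, and show that every harmful event occurs together with it with probability only $O(q^{-2})$.

\begin{lemma}\label{lem:onebad}
Let $\cL$ be the standard code of length $n=g(r+a)$ over $\F_q$. Assume $k<gr$, $s_h\ge1$ and $(g,r,k,h)\ne(1,2,1,1)$. If $q$ is large enough, there are $G_0,\ldots,G_h$ with rows in $\cL$, $\Rk(G_0)=k$ and $\dd_h^c<B_h$, such that every $v\in\cC_h^c$, with zero pattern $Z$, satisfies one of the following:
\begin{enumerate}
\item[(i)] $\rho'(Z)=\rho(Z)$;
\item[(ii)] $\rho'(Z)=k(h+1)-1$ and $\wt(v)\ge B_h-1$.
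\end{enumerate}
\end{lemma}
\begin{proof}
Write $\kappa=k(h+1)=Kr+s_h+1$, so that $B_h=n(h+1)-\kappa-aK+1$. Note that $r\ge2$. A \textit{cell} is one local group in one block. Choose all rows of $G_0,\ldots,G_h$ independently and uniformly in $\cL$. Implied constants below do not depend on $q$.

Say that a pattern $Z$ of length $t\le h+1$ \textit{occurs} if some input with $u_0\ne0$ has output vanishing on $Z$. Counting inputs up to scalars gives
\begin{equation}\label{eq:first}
\Pr[Z\text{ occurs}]\le q^{kt-\rho(Z)}/(q-1).
\end{equation}
Call a pattern of length $h+1$ \textit{thin} if its first $t$ blocks have rank less than $kt$, for all $1\le t\le h+1$.

\textbf{Step 1: Three likely events.} Consider the following events.
\begin{itemize}
\item[$\mathsf A$:] No pattern of length $1\le t\le h$ and rank at least $kt$ occurs.
\item[$\mathsf B$:] $\Rk(G_0)=k$, no pattern of length $h+1$ and rank greater than $\kappa$ occurs, and $\rho'(Z)=\rho(Z)$ for every thin $Z$.
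\item[$\mathsf C$:] No pattern of length $h+1$ containing $K+1$ whole cells occurs.
\end{itemize}
By \eqref{eq:first}, $\mathsf A$ and $\mathsf C$ fail with probability $O(q^{-1})$. The event $\mathsf A$ does not depend on $G_h$.

We claim that $\mathsf B$ fails with probability $O(q^{-2})$. For its first two conditions, this follows from \eqref{eq:first} and $k<gr$. Suppose that $\rho'(Z)<\rho(Z)$ for a thin $Z$. Then there are $t\le h$ and linear forms $\lambda_0,\ldots,\lambda_t$ on $\cL$, with $\lambda_t\ne0$ and $\lambda_i$ depending only on the coordinates $Z_i$, such that $\sum_i\lambda_i(v_i)=0$ for all outputs. Applying the forms to matrices row by row, this means that
$$\lambda_t(G_i)+\lambda_{t-1}(G_{i-1})+\cdots+\lambda_{t-i}(G_0)=0\qquad(i=0,\ldots,t).$$
For fixed forms this has probability $q^{-k(t+1)}$. Since $Z$ is thin, there are $O(q^{k(t+1)-2})$ choices of the forms up to a common scalar. The claim follows.

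If all three events hold, then every $v\in\cC_h^c$ satisfies (i) or (ii). Indeed, if $\rho(Z)<\kappa$, then $Z$ is thin by $\mathsf A$, and (i) holds. Otherwise $\rho(Z)=\kappa$, and by $\mathsf A$ we can delete coordinates from $Z_h$ to obtain a thin pattern of rank $\kappa-1$. Since $v\ne0$ vanishes on $Z$, we get $\rho'(Z)=\kappa-1$. By $\mathsf C$, at most $K$ cells of $v$ are zero, and every other cell has fewer than $r$ zeros. So $|Z|\le\kappa+aK$, which gives (ii).

\textbf{Step 2: The pattern to be forced.} Number the $g(h+1)$ cells, starting with those of block $h$ and going back in time. Let $Y$ contain the first $K$ cells and, in addition:
\begin{itemize}
\item if $s_h<r-1$, the first $s_h+1$ coordinates of cell $K+1$;
\item if $s_h=r-1$, the first $r-1$ coordinates of cell $K+1$ and the $r$th coordinate of cell $K+2$.
\end{itemize}
These cells exist because $k<gr$. We have $\rho(Y)=\kappa$ and $|Y|=\kappa+aK$. Let $\mathsf E$ be the event that $Y$ occurs. On $\mathsf E\cap\mathsf B$ we have $\dd_h^c<B_h$, and $\Pr[\mathsf E]\le1/(q-1)$ by \eqref{eq:first}.

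For $1\le t\le h$, the last $t$ blocks of $Y$ have rank greater than $kt$. Indeed, this rank is $grt$, $\kappa$ or $\kappa-1$, and the last value arises only when $s_h=r-1$ and $grt=\kappa$. In that case $\kappa-1\le kt$ would force $k=1$, $t=h$ and $(gr-1)h=1$, which is the excluded case.

Hence every $Y'\subseteq Y$ of rank $\kappa-1$ is back-loaded. Some nonzero input has output vanishing on $Y'$. On $\mathsf A$ this input has $u_0\ne0$, since otherwise a proper final segment of $Y'$ would occur. So $Y'$ occurs whenever $\mathsf A$ holds.

\textbf{Step 3: $\Pr[\mathsf E\setminus\mathsf A]=O(q^{-2})$.} Choose $S\subseteq Y_h$ with $|S|=\rho(S)=\rho(Y_h)$, and choose $e\in S$. Condition on matrices $G_0,\ldots,G_{h-1}$ that satisfy $\mathsf A$, and on the columns $S\setminus\{e\}$ of $G_h$. By Step~2, from these data we can select an input with $u_0\ne0$ whose output vanishes on $(Y_0,\ldots,Y_{h-1},S\setminus\{e\})$. Column $e$ of $G_h$ is still uniform, so this output vanishes on $Y$ with probability $1/q$. Thus $\Pr[\mathsf E\cap\mathsf A]\ge q^{-1}-O(q^{-2})$. Compare with the upper bound on $\Pr[\mathsf E]$.

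\textbf{Step 4: $\Pr[\mathsf E\setminus\mathsf C]=O(q^{-2})$.} If $s_h<r-1$, then $(K+1)r>\kappa$ and $\mathsf B$ implies $\mathsf C$, so we are done. Let $s_h=r-1$. Let $Y'$ be $Y$ without its coordinate in cell $K+2$, and let $Y''$ be $Y'$ together with the first coordinate of that cell. Let $\mathsf F$ be the event that $\mathsf A$ and $\mathsf C$ hold and $Y''$ does not occur. It has probability $1-O(q^{-1})$.

For $\theta\in\F_q$, let $T_\theta$ be the linear bijection of $\cL$ that, in each local group, adds $\theta$ times the first symbol to the $r$th and then recomputes the last $a$ symbols. Applying $T_\theta$ to all rows of all $G_t$ preserves their distribution. It also preserves the event $\mathsf C$, and the vanishing of any output on $Y'$.

On $\mathsf F$, some input with $u_0\ne0$ has output that vanishes on $Y'$ and is nonzero at the first coordinate of cell $K+2$. For one value of $\theta$, the transformed output vanishes on $Y$. So $\mathsf F$ is covered by the $q$ events $T_\theta^{-1}(\mathsf E\cap\mathsf C)$, which all have the same probability. Hence $\Pr[\mathsf E\cap\mathsf C]\ge q^{-1}-O(q^{-2})$, and we conclude as in Step~3.

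Altogether, $\Pr[\mathsf E\cap\mathsf A\cap\mathsf B\cap\mathsf C]\ge q^{-1}-O(q^{-2})$, which is positive for large $q$.
\end{proof}

\end{document}
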